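\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ho}{\mathcal{H}^1}
\newcommand{\GH}{d_{\mathrm{GH}}}
\newcommand{\conc}{d_{\mathrm{conc}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\mf}{mf}

\title[Shortest networks in the Gromov--Hausdorff space]{Existence of shortest networks in the Gromov--Hausdorff space}
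\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any finite set of compact metric spaces is connected by a shortest network in the Gromov--Hausdorff space.
This solves a problem of Ivanov, Nikolaeva, and Tuzhilin, who treated finite metric spaces.
The result extends to compact sets of compact metric spaces and to finite networks with cycles.
We also determine the Steiner subratio of the Gromov--Hausdorff space and show that Gromov's observable distance is not geodesic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Steiner problem in the \emph{Gromov--Hausdorff space} $(\cM,\GH)$,
whose points are the isometry classes of nonempty compact metric spaces.
A \emph{network} is a map $g:T\to\cM$ on the vertex set of a finite tree $T$.
Its \emph{length} $\ell(g)$ is the sum of $\GH(g(s),g(t))$ over the edges $st$ of $T$.
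It \emph{connects} a finite set $\cA\subset\cM$ if $\cA\subset g(T)$,
and a network of least length among those connecting $\cA$ is a \emph{Steiner minimal tree} for $\cA$.
Since $\cM$ is a geodesic space \cite{INT1,CM}, the edges can be drawn as shortest curves.

For $X,Y\in\cM$, the \emph{Lipschitz order} $Y\prec X$ means that there is a $1$-Lipschitz surjection $X\to Y$.
We first state the solution of the classical form of the problem.

\begin{thm}\label{thm;main}
Any finite set $\{X_1,\dots,X_n\}\subset\cM$ has a Steiner minimal tree $g:T\to\cM$.
Moreover, $g$ can be chosen so that $g(t)\prec K$ for all $t\in T$,
where $K$ is a closed subset of $X_1\times\dots\times X_n$ with the maximum metric.
\end{thm}

Ivanov--Nikolaeva--Tuzhilin \cite{INT2} proved the existence when all $X_i$ are finite metric spaces,
by bounding the cardinalities of the additional vertices, and left the general case open.
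To our knowledge, it has remained open even for $n=3$.
The difficulty is that $\cM$ is nowhere locally compact; indeed, Ishiki \cite{I} recently showed that it is homeomorphic to the Hilbert space.
Being complete and geodesic does not suffice, since three points of a Banach space may have no Steiner minimal tree, e.g.~\cite{B}.

The next theorem allows infinitely many given spaces.
A \emph{continuum} is a nonempty compact connected set, and $\Ho$ denotes the $1$-dimensional Hausdorff measure.

\begin{thm}\label{thm;cpt}
Let $\cA\subset\cM$ be a nonempty compact set.
If
\[
\sigma:=\inf\{\Ho(\cS\setminus\cA):\cS\text{ is a continuum with }\cA\subset\cS\subset\cM\}
\]
is finite, then this infimum is attained.
\end{thm}

This form of the Steiner problem is due to Paolini--Stepanov \cite{PS}, who solved it in proper metric spaces, cf.~\cite{AT}.
By a theorem of Fukano \cite{F}, every nonempty compact metric space is isometric to some $\cA\subset\cM$.

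Our method comes from the work of Kazukawa--Yokota \cite{KY2}, cf.~\cite{KY1} and Gromov \cite[3$\frac12$.15]{G}.
They bound a precompact family in a so-called pyramid by one compact space of the pyramid, with respect to the Lipschitz order.
To do so, they pull the distances of the family back to a common space and take their maximum,
which is controlled at each scale by finitely many members.
They also use McShane's formula to turn an approximate bound into an exact one \cite[Lemma~3.6]{KY2}.
We apply the first step to the given spaces, matched with each other along a network.
For the second step we need a correction which lengthens no edge and moves no given space.
This is provided by Lemma~\ref{lem;retract}, a $1$-Lipschitz retraction onto the pseudo-metrics lying below a fixed one.

The same method handles finite networks with cycles.

\begin{thm}\label{thm;graph}
Let $(F,\rho)$ be a finite pseudo-metric space, $B\subset F$ a nonempty subset, and $f:B\to\cM$ a map.
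Suppose that for any $\ep>0$ there are nonempty, possibly noncompact, metric spaces $g(v)$, $v\in F$, with $g|_B=f$ and
\[
\GH(g(v),g(w))\le\rho(v,w)+\ep\qquad\text{for all }v,w\in F.
\]
Then $f$ has a $1$-Lipschitz extension $F\to\cM$.
\end{thm}

For example, prescribe spaces in $\cM$ at some vertices of a finite connected graph.
Then the $\ell^p$-norm of the edge lengths attains its minimum for any $1\le p\le\infty$:
take as $\rho$ a subsequential limit of the mutual distances along a minimizing sequence.
In particular, finite subsets of $\cM$ have Fr\'echet means and Chebyshev centers.
Unlike Theorem~\ref{thm;main}, this does not extend to compact subsets.

\begin{prop}\label{prop;center}
There exists a countable compact set $\cA\subset\cM$ of four-point spaces for which
\[
\inf_{Z\in\cM}\ \sup_{W\in\cA}\GH(Z,W)=\frac12
\]
and the infimum is not attained.
Any finitely many closed balls of radius $1/2$ with centers in $\cA$ have a common point.
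\end{prop}

Thus no topology on $\cM$ makes the closed balls both closed and compact,
and the weak compactness argument available in dual Banach spaces has no counterpart here.

For a finite set $\cA\subset\cM$ with at least two points, let $\smt(\cA)$ be the length of a Steiner minimal tree.
Let $\mf(\cA)$ be the infimum of the lengths of networks which connect an isometric copy of $\cA$ in an arbitrary metric space.
The \emph{Steiner subratio} of $\cM$ is $\inf_\cA\mf(\cA)/\smt(\cA)$.
Ivanov--Tuzhilin \cite{IT} showed that it is less than $1$ and obtained the upper bound $0.857$ by a computer search.

\begin{prop}\label{prop;ratio}
The Steiner subratio of $\cM$ is $1/2$.
\end{prop}

Finally, we consider shortest curves between metric measure spaces.
Kazukawa--Nakajima--Shioya \cite{KNS1} proved that Gromov's box distance is geodesic
and asked whether the observable distance $\conc$ is geodesic; see also \cite[Question~5.5]{KNS2}.
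The following shows that it is not even a length metric.

\begin{prop}\label{prop;conc}
Let $X$ and $Y$ be three-point spaces with the uniform probability measures, in which all nonzero distances are $2$ and $1$ respectively.
Then $\conc(X,Y)\le1/3$, while any curve from $X$ to $Y$ has $\conc$-length at least $2/5$.
\end{prop}

Section~\ref{sec;pre} fixes the notation and Section~\ref{sec;lem} contains the main tools.
The three theorems are proved in Section~\ref{sec;pf},
Propositions~\ref{prop;center} and \ref{prop;ratio} in Section~\ref{sec;mis},
and Proposition~\ref{prop;conc} in Section~\ref{sec;conc}.

\section{Preliminaries}\label{sec;pre}

This section lists the known facts that we use. General references are \cite{BBI} and \cite{AT}.

\begin{defn}[e.g.~{\cite[Section~7.3]{BBI}}]
A \emph{correspondence} between metric spaces $X$ and $Y$ is a set $R\subset X\times Y$ which projects onto both factors.
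Its \emph{distortion} is
\[
\dis R:=\sup\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in R\},
\]
and $\GH(X,Y):=\frac12\inf_R\dis R$.
We call $R$ \emph{optimal} if it attains this infimum.
\end{defn}

\begin{lem}[e.g.~\cite{CM}]\label{lem;opt}
Any two compact metric spaces admit an optimal correspondence.
\end{lem}

For a nonempty set $\Omega$, let $\PM(\Omega)$ be the set of bounded pseudo-metrics on $\Omega$, with the sup norm $\|\cdot\|$.
It is closed under convex combinations, suprema of uniformly bounded families, and $d\mapsto\min\{d,c\}$ for constants $c\ge0$.

Let $\Cov(d,\ep)$ be the least number of sets of $d$-diameter at most $\ep$ which cover $\Omega$,
and put $\Cov(X,\ep):=\Cov(d_X,\ep)$ for a metric space $X$.
By taking a common refinement of covers, we see that
\begin{equation}\label{eq;cov}
d\le\max_{1\le i\le m}d_i+\delta\quad\text{implies}\quad\Cov(d,\ep+\delta)\le\prod_{i=1}^m\Cov(d_i,\ep).
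\end{equation}

If $d\in\PM(\Omega)$ is totally bounded, then $[\Omega,d]\in\cM$ denotes the completion of the quotient metric space of $(\Omega,d)$.
It has the same diameter and covering numbers as $d$.
For totally bounded $d$ and $d'$, we have $[\Omega,d']\prec[\Omega,d]$ if $d'\le d$, and in general
\begin{equation}\label{eq;GH}
\GH([\Omega,d],[\Omega,d'])\le\tfrac12\|d-d'\|.
\end{equation}

\begin{lem}[Gromov, cf.~{\cite[Lemma~2.5]{KY2}}]\label{lem;precpt}
A set $\cA\subset\cM$ has compact closure if and only if
$\sup_{X\in\cA}\diam X<\infty$ and $\sup_{X\in\cA}\Cov(X,\ep)<\infty$ for any $\ep>0$.
\end{lem}

\begin{lem}[e.g.~{\cite[Lemma~2.13]{KY2}}]\label{lem;closed}
If $X_j\to X$ and $Y_j\to Y$ in $\cM$ and $Y_j\prec X_j$ for all $j$, then $Y\prec X$.
\end{lem}

\begin{lem}[e.g.~{\cite[Section~4.4]{AT}}]\label{lem;AT}
The following hold in a compact metric space.
\begin{enumerate}
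\item \textup{(Blaschke)} Any sequence of nonempty closed sets has a subsequence converging in the Hausdorff distance.
\item \textup{(Go\l\k{a}b)} If continua $C_j$ converge to a closed set $C$ in the Hausdorff distance, then $\Ho(C)\le\liminf_j\Ho(C_j)$.
\item Any continuum $C$ satisfies $\diam C\le\Ho(C)$, and it is arcwise connected if $\Ho(C)<\infty$.
\end{enumerate}
\end{lem}

We also recall that a finite tree has a closed walk which visits every vertex and traverses every edge exactly twice.
We call it a \emph{tour} of the tree.

\section{Auxiliary lemmas}\label{sec;lem}

We begin by placing all spaces of a network over one set.
Gluing correspondences in this way is standard, cf.~\cite{INT2,MW}.

\begin{lem}\label{lem;lift}
Let $T$ be a finite or countable tree and $Y_t$, $t\in T$, nonempty bounded metric spaces.
For adjacent $s,t\in T$, let $R_{st}\subset Y_s\times Y_t$ be a correspondence, with $R_{ts}$ being its transpose.
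Define
\[
\Omega:=\Big\{x\in\prod_{t\in T}Y_t:(x_s,x_t)\in R_{st}\text{ for all adjacent }s,t\Big\}
\]
and $d_t(x,y):=d_{Y_t}(x_t,y_t)$.
Then each projection $\Omega\to Y_t$ is surjective, and $\|d_s-d_t\|\le\dis R_{st}$ for adjacent $s,t$.
In particular, $[\Omega,d_t]=Y_t$ if $Y_t$ is compact.
\end{lem}

\begin{proof}
Given $t$ and $x_t\in Y_t$, choose the other coordinates by induction on the number of edges from $t$.
Each new vertex has exactly one neighbor treated before it, and the correspondence on that edge supplies a choice.
The inequality is the definition of the distortion.
\end{proof}

The next lemma is the main tool.
The minimum of two pseudo-metrics need not be a pseudo-metric,
so we first regularize one of them by a McShane-type formula in both variables.

\begin{lem}\label{lem;retract}
Fix $D\in\PM(\Omega)$. For $d\in\PM(\Omega)$, define
\[
d^*(x,y):=\sup_{x',y'\in\Omega}\big[d(x',y')-D(x,x')-D(y,y')\big],\qquad
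\Phi_D(d):=\min\{d^*,D\}.
\]
Then the following hold for any $d,d'\in\PM(\Omega)$.
\begin{enumerate}
\item $\Phi_D(d)\in\PM(\Omega)$ and $\Phi_D(d)\le D$.
\item $\Phi_D(d)=d$ if $d\le D$.
\item $\|\Phi_D(d)-\Phi_D(d')\|\le\|d-d'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $d^*$ is symmetric and $0\le d\le d^*\le\|d\|$.
Hence $\Phi_D(d)$ is symmetric and nonnegative, and it vanishes on the diagonal because $D$ does.

Let $x,y,z\in\Omega$. For any $x',z'\in\Omega$, we have
\begin{align*}
d(x',z')-D(x,x')-D(z,z')
&\le[d(x',y)-D(x,x')]+[d(y,z')-D(z,z')]\\
&\le d^*(x,y)+d^*(y,z).
\end{align*}
Thus $d^*(x,z)\le d^*(x,y)+d^*(y,z)$.
Since $-D(x,x')\le D(x,y)-D(y,x')$, we also have
\[
d^*(x,z)\le D(x,y)+d^*(y,z),
\]
and symmetrically $d^*(x,z)\le d^*(x,y)+D(y,z)$.
Together with the triangle inequality for $D$, these show that $\Phi_D(d)(x,z)$ is at most
each of the four possible values of $\Phi_D(d)(x,y)+\Phi_D(d)(y,z)$.
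This proves (1).

If $d\le D$, then $d(x',y')\le D(x,x')+d(x,y)+D(y,y')$, so that $d^*=d$. This proves (2).
Finally, neither $d\mapsto d^*$ nor taking the minimum with $D$ increases distances in the sup norm, which proves (3).
\end{proof}

We now move all networks of bounded length into one compact set.
The point is that this set does not depend on the number of vertices.

\begin{lem}\label{lem;local}
Let $\cA\subset\cM$ be a nonempty compact set and $0\le\Lambda<\infty$.
Then there exists a compact set $\cK$ with $\cA\subset\cK\subset\cM$ and the following property.
For any network $g:T\to\cM$ with $\ell(g)\le\Lambda$ and $g(T)\cap\cA\ne\emptyset$,
there exists a continuum $\cC\subset\cK$ with
\[
g(T)\cap\cA\subset\cC\qquad\text{and}\qquad\Ho(\cC)\le\ell(g).
\]
\end{lem}

\begin{proof}
Put
\[
M:=\sup_{X\in\cA}\diam X,\qquad N(\ep):=\sup_{X\in\cA}\Cov(X,\ep),\qquad m(\ep):=\lfloor2\Lambda/\ep\rfloor+1.
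\]
Let $\cK$ be the closure of the set of all $Y\in\cM$ with $\diam Y\le M$ and
$\Cov(Y,3\ep)\le N(\ep)^{m(\ep)}$ for all $\ep>0$.
Then $\cA\subset\cK$, and $\cK$ is compact by Lemma~\ref{lem;precpt}.

Let $g$ be as in the statement. We may assume that $T$ has an edge.
Apply Lemma~\ref{lem;lift} to $Y_t=g(t)$ and optimal correspondences.
Give each edge $st$ the length $\GH(g(s),g(t))$, and let $|st|$ denote the resulting path pseudo-metric on $T$.
Then $\|d_s-d_t\|\le2|st|$ for all $s,t\in T$.
Put
\[
B:=g^{-1}(\cA)\qquad\text{and}\qquad D:=\max_{b\in B}d_b\le M.
\]

Fix $\ep>0$. A tour of $T$ has length at most $2\Lambda$.
Group the vertices according to the interval $[j\ep,(j+1)\ep)$ which contains the length traveled until their first visit.
There are at most $m(\ep)$ groups, and $|st|<\ep$ within each group.
Let $B'$ consist of one vertex of $B$ from each group which meets $B$.
Then $D\le\max_{b\in B'}d_b+2\ep$, and \eqref{eq;cov} gives $\Cov(D,3\ep)\le N(\ep)^{m(\ep)}$.
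Consequently, $[\Omega,d]\in\cK$ for every $d\in\PM(\Omega)$ with $d\le D$.

Put $d'_t:=\Phi_D(d_t)$. For each edge $st$, the curve
\[
[0,1]\ni\lambda\longmapsto[\Omega,(1-\lambda)d'_s+\lambda d'_t]
\]
lies in $\cK$, and it is $|st|$-Lipschitz by \eqref{eq;GH} and Lemma~\ref{lem;retract}(3).
The union $\cC$ of these curves is a continuum with $\Ho(\cC)\le\ell(g)$.
For $b\in B$, Lemma~\ref{lem;retract}(2) gives $d'_b=d_b$, and hence $g(b)\in\cC$.
\end{proof}

The last lemma is well known and lets us pass from continua to finite trees.

\begin{lem}\label{lem;tree}
Let $C$ be a continuum in a metric space with $\Ho(C)<\infty$ and $P\subset C$ a nonempty finite set.
Then there is a finite tree whose vertex set lies in $C$ and contains $P$,
such that the sum of the distances between the ends of its edges is at most $\Ho(C)$.
\end{lem}

\begin{proof}
Start with one point of $P$.
Using Lemma~\ref{lem;AT}(3), join each remaining point of $P$ in turn to the set constructed so far by an arc in $C$, stopped where it first meets that set.
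The result is a finite topological tree in $C$.
Cut it at its branch points and at the points of $P$.
The resulting arcs overlap only at their ends, and the measure of each is at least the distance between its ends.
\end{proof}

\section{Proofs of Theorems~\ref{thm;main}, \ref{thm;cpt}, and \ref{thm;graph}}\label{sec;pf}

\begin{proof}[Proof of Theorem~\ref{thm;main}]
We may assume that $n\ge2$ and that the $X_i$ are distinct.
Take networks $g_j$ connecting $\{X_1,\dots,X_n\}$ whose lengths tend to the infimum.
In each of them, mark a vertex $b_i$ with value $X_i$ for each $i$.
Deleting unmarked leaves and suppressing unmarked vertices of degree two does not increase the length,
and it leaves at most $n-2$ unmarked vertices.
After passing to a subsequence, we may thus assume that all $g_j$ are defined on the same marked tree $T$.

Fix $j$ and apply Lemma~\ref{lem;lift} to $Y_t=g_j(t)$ and optimal correspondences.
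Put $D:=\max_id_{b_i}$.
Then $D$ is totally bounded, and $[\Omega,D]$ is isometric to the closure $K_j$ of
\[
\{(x_{b_1},\dots,x_{b_n}):x\in\Omega\}\subset X_1\times\dots\times X_n.
\]
Define $g'_j(t):=[\Omega,\Phi_D(d_t)]$.
By Lemma~\ref{lem;retract} and \eqref{eq;GH},
\[
g'_j(t)\prec K_j,\qquad g'_j(b_i)=X_i,\qquad\text{and}\qquad\ell(g'_j)\le\ell(g_j).
\]

The diameter and the covering numbers of $g'_j(t)$ are at most those of $X_1\times\dots\times X_n$.
By Lemmas~\ref{lem;precpt} and \ref{lem;AT}(1), we can pass to a subsequence along which
$g'_j(t)$ converges to some $g(t)\in\cM$ for every $t\in T$,
and $K_j$ converges to a closed set $K$ in the Hausdorff distance.
Then $g(b_i)=X_i$ and $\ell(g)\le\lim_j\ell(g_j)$, so $g$ is a Steiner minimal tree.
Lemma~\ref{lem;closed} gives $g(t)\prec K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;cpt}]
Let $\cK$ be given by Lemma~\ref{lem;local} for $\cA$ and $\Lambda:=\sigma+2$.
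A \emph{$\delta$-chain} is a finite sequence whose consecutive terms are at distance less than $\delta$.

\begin{clm}\label{cl;approx}
For any $n\in\N$, there are finitely many continua $\cC_j\subset\cK$, each meeting $\cA$, such that
\begin{enumerate}
\item $\sum_j\Ho(\cC_j)<\sigma+2/n$, and
\item any two points of $\cS_n:=\cA\cup\bigcup_j\cC_j$ are joined by a $(1/n)$-chain in $\cS_n$.
\end{enumerate}
\end{clm}

\begin{proof}
Take a continuum $\cS\supset\cA$ with $\Ho(\cS\setminus\cA)<\sigma+1/n$.
Let $\cA_1,\dots,\cA_k$ be the classes of points of $\cA$ which are joined by $(1/n)$-chains in $\cA$.
Their number is finite because $\cA$ is compact, and their mutual distances are at least $1/n$.

Call a pair of points of $\cS$ \emph{free} if both lie in the same $\cA_i$.
Assign the cost $0$ to a free pair and the cost $\GH(Y,Z)$ to any other pair $(Y,Z)$.
Let $\hat d(Y,Z)$ be the infimum of the total costs of finite sequences in $\cS$ from $Y$ to $Z$.
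This is a pseudo-metric, and the map $q:\cS\to\hat\cS$ onto the quotient metric space is $1$-Lipschitz.
It sends each $\cA_i$ to a point.
These $k$ points are distinct, since passing from one class to another costs at least $1/n$.
Thus $\hat\cS$ is a continuum with $\Ho(\hat\cS)\le\Ho(\cS\setminus\cA)$.

Apply Lemma~\ref{lem;tree} to $\hat\cS$ and $q(\cA)$.
Choose a preimage in $\cS$ of each vertex, taking it in $\cA_i$ for the vertex $q(\cA_i)$.
Then subdivide each edge according to a sequence of almost least cost.
We obtain a network $g:T\to\cM$ whose image meets every $\cA_i$
and whose non-free edges have total length less than $\sigma+2/n\le\Lambda$.

Delete the free edges, and let $T_j$ be the components of the remaining forest.
Each $g(T_j)$ meets $\cA$, since either $T_j=T$ or $T_j$ contains an end of a free edge.
Lemma~\ref{lem;local} gives continua $\cC_j\subset\cK$ with $g(T_j)\cap\cA\subset\cC_j$ and $\Ho(\cC_j)\le\ell(g|_{T_j})$.
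This yields (1).

Within each $\cC_j$ and each $\cA_i$, any two points are joined by a $(1/n)$-chain.
If a free edge joins $T_j$ to $T_{j'}$, then $\cC_j$ and $\cC_{j'}$ meet a common $\cA_i$.
Since $T$ is connected and every $\cA_i$ meets some $\cC_j$, we obtain (2).
\end{proof}

By Lemma~\ref{lem;AT}(1), a subsequence of $\{\cS_n\}$ converges in the Hausdorff distance to a compact set $\cS_\infty$ with $\cA\subset\cS_\infty\subset\cK$.
If $\cS_\infty$ were disconnected, then for large $n$ in the subsequence, $\cS_n$ would split into two nonempty sets at distance greater than $1/n$.
This contradicts (2) of Claim~\ref{cl;approx}. Hence $\cS_\infty$ is a continuum.

It remains to estimate its measure, cf.~the version of Go\l\k{a}b's theorem in \cite{PS}.
Equip $\cK$ with the pseudo-metric
\[
\min\{\GH(Y,Z),\ \GH(Y,\cA)+\GH(Z,\cA)\}
\]
and let $\pi$ be the map onto the quotient metric space, which is compact.
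The map $\pi$ is $1$-Lipschitz, sends $\cA$ to a point, and is injective and locally isometric on $\cK\setminus\cA$.
Therefore $\Ho(\pi(E))=\Ho(E\setminus\cA)$ for any compact set $E\subset\cK$.
Each $\pi(\cS_n)$ is a continuum, because every $\pi(\cC_j)$ contains the point $\pi(\cA)$.
Along our subsequence, Lemma~\ref{lem;AT}(2) and (1) of Claim~\ref{cl;approx} give
\[
\Ho(\cS_\infty\setminus\cA)=\Ho(\pi(\cS_\infty))\le\liminf_n\Ho(\pi(\cS_n))\le\sigma.
\]
Thus $\cS_\infty$ attains the infimum.
\end{proof}

Correspondences cannot in general be glued around a cycle.
For Theorem~\ref{thm;graph}, we therefore work on a universal cover and make the construction both local and equivariant.

\begin{proof}[Proof of Theorem~\ref{thm;graph}]
The assumption implies that $f(b)=f(b')$ if $b,b'\in B$ and $\rho(b,b')=0$.
Choose one point from each class of points at $\rho$-distance zero, in $B$ whenever possible.
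It suffices to find the extension on these points, so we may assume that $\rho$ is a metric and that $\#F\ge2$.
Put $M:=\max_{b\in B}\diam f(b)$.

Fix $\ep>0$ and take $g$ as in the assumption.
Each $g(v)$ is bounded, being at finite distance from a compact space.
For distinct $v,w\in F$, choose a correspondence $R_{vw}$ between $g(v)$ and $g(w)$ with
$\dis R_{vw}\le2\rho(v,w)+4\ep$, so that $R_{wv}$ is its transpose.

Let $p:T\to F$ be the universal covering tree of the complete graph on $F$, and put $\tilde B:=p^{-1}(B)$.
Give each edge over $vw$ the length $2\rho(v,w)+4\ep$, and let $|st|$ denote the path metric on $T$.
Lemma~\ref{lem;lift}, applied to $Y_t=g(p(t))$ and the correspondences $R_{p(s)p(t)}$,
gives $d_t\in\PM(\Omega)$ with $\|d_s-d_t\|\le|st|$ for all $s,t\in T$.
For $a\in\tilde B$ and $t\in T$, define
\begin{align*}
D_a&:=\max\{d_b:b\in\tilde B,\ |ab|\le M\},\\
e_{a,t}&:=\min\big\{\Phi_{D_a}(d_t),\ \max\{M-|at|,0\}\big\},\qquad
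d'_t:=\sup_{a\in\tilde B}e_{a,t}.
\end{align*}
These are pseudo-metrics on $\Omega$ bounded by $M$.

\begin{clm}\label{cl;cover}
The following hold for $s,t\in T$.
\begin{enumerate}
\item $\|d'_s-d'_t\|\le|st|$.
\item $d'_b=d_b$ for $b\in\tilde B$.
\item $d'_t\le\max\{d_b:b\in\tilde B,\ |bt|\le2M\}$, where $\max\emptyset:=0$.
\item $[\Omega,d'_t]$ is defined and depends only on $p(t)$.
\end{enumerate}
\end{clm}

\begin{proof}
By Lemma~\ref{lem;retract}(3), both terms in the definition of $e_{a,t}$ are $1$-Lipschitz in $t$. This gives (1).

Let $a,b\in\tilde B$.
If $|ab|\le M$, then $d_b\le D_a$, and hence $e_{a,b}\le\Phi_{D_a}(d_b)=d_b$.
Otherwise $e_{a,b}=0$.
Since $e_{b,b}=\min\{d_b,M\}=d_b$, we obtain (2).

If $e_{a,t}\ne0$, then $|at|<M$ and $e_{a,t}\le D_a$. This gives (3).
The maximum in (3) is taken over a finite set, so $d'_t$ is totally bounded.

A deck transformation $\gamma$ induces a bijection $x\mapsto x^\gamma$ of $\Omega$ by $(x^\gamma)_t:=x_{\gamma t}$,
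and $d_t(x^\gamma,y^\gamma)=d_{\gamma t}(x,y)$.
Since $\gamma$ preserves $\tilde B$ and the path metric, the definitions give $d'_t(x^\gamma,y^\gamma)=d'_{\gamma t}(x,y)$.
The deck group is transitive on each fiber of $p$, and (4) follows.
\end{proof}

Define $g_\ep:F\to\cM$ by $g_\ep(p(t)):=[\Omega,d'_t]$.
By Claim~\ref{cl;cover} and \eqref{eq;GH}, it extends $f$ and satisfies
\[
\GH(g_\ep(v),g_\ep(w))\le\rho(v,w)+2\ep.
\]
The vertices of $T$ have degree $\#F-1$, and its edges have length at least $2\min_{v\ne w}\rho(v,w)>0$.
Hence the number of vertices in a ball of radius $2M$ is bounded by some $m$ independent of $\ep$.
By (3) of Claim~\ref{cl;cover} and \eqref{eq;cov}, we have $\diam g_\ep(v)\le M$ and
\[
\Cov(g_\ep(v),\delta)\le\Big(\max_{b\in B}\Cov(f(b),\delta)\Big)^m
\]
for all $\delta>0$.
By Lemma~\ref{lem;precpt}, $g_\ep$ converges along a sequence $\ep\to0$.
The limit is a $1$-Lipschitz extension of $f$.
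\end{proof}

\section{Miscellaneous results}\label{sec;mis}

The two constructions of this section use only finite metric spaces.

\begin{proof}[Proof of Proposition~\ref{prop;center}]
Put $t_n:=2^{-n}$ for $n\in\N=\{1,2,\dots\}$, and $t_\infty=t_{\infty+1}:=0$.
For $m,n\in\N\cup\{\infty\}$ and $k\in\N$, define
\begin{gather*}
X_m:=\{o_1,o_2,x,x'\},\qquad Y_n:=\{o_1,o_2,y,y'\},\\
Z_k:=\{o_1,o_2,z_1,\dots,z_k,z_\infty\}.
\end{gather*}
In each space, $d(o_1,o_2)=30$, and the other points are called \emph{inner}.
Set $d(x,x')=d(y,y')=2$ and $d(z_i,z_j)=1$ for $i\ne j$.
The remaining distances are as follows:
\[
\begin{array}{c|cc|cc|c}
 & x & x' & y & y' & z_i\\ \hline
o_1 & 41+t_m & 40 & 39+t_n & 40 & 40+t_i\\
o_2 & 50 & 51-t_{m+1} & 49-t_n & 50 & 50-t_i
\end{array}
\]
Since $0\le t_i\le1/2$, these are metrics.
The set $\cA$ of all $X_m$ and $Y_n$ is compact, as $X_m\to X_\infty$ and $Y_n\to Y_\infty$.

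Consider the map $Z_k\to X_m$ which fixes $o_1,o_2$, sends $z_i$ to $x$ if $i$ is finite and $i\le m$, and sends the other inner points to $x'$.
For $n\le k$ or $n=\infty$, consider also the map $Z_k\to Y_n$ which fixes $o_1,o_2$, sends $z_n$ to $y$, and sends the other inner points to $y'$.
By the table, the graphs of these maps are correspondences of distortion at most $1$.
Hence any finitely many members of $\cA$ are within $1/2$ of $Z_k$ for large $k$.
Moreover, $\GH(Y_n,Y_\infty)\le t_n/2$, so that
\[
\sup_{W\in\cA}\GH(Z_k,W)\le\frac12+2^{-k}.
\]

It remains to show that no $Z\in\cM$ is within $1/2$ of all members of $\cA$.
Suppose that such a $Z$ exists.
By Lemma~\ref{lem;opt}, it has a correspondence $R_W$ of distortion at most $1$ with each $W\in\cA$.
Consider two points of $Z$ which correspond to two points of $W$.
Their distance lies in
\begin{itemize}
\item $[0,3]$ if the latter two points are equal or both inner,
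\item $[29,31]$ if they are $o_1$ and $o_2$,
\item $[38,43]$ if they are $o_1$ and an inner point, and
\item $[47,52]$ if they are $o_2$ and an inner point.
\end{itemize}
These intervals are disjoint.
Choose $p_1,p_2,q\in Z$ corresponding to $o_1,o_2,x$ under $R_{X_1}$.
The values of $d_Z(p_1,p_2)$ and $d_Z(p_1,q)$ show that $p_i$ corresponds only to $o_i$ under every $R_W$.

For $n\in\N$, choose $u_n\in Z$ corresponding to $y$ under $R_{Y_n}$. Then
\[
38\le d_Z(p_1,u_n)\le40+t_n\qquad\text{and}\qquad d_Z(p_2,u_n)\le50-t_n.
\]
In particular, $u_n$ corresponds to an inner point under $R_{X_m}$ for any $m\in\N$.
If this point is $x$, then $d_Z(p_1,u_n)\ge40+t_m$, and hence $n\le m$.
If it is $x'$, then $d_Z(p_2,u_n)\ge50-t_{m+1}$, and hence $n>m$.
Thus, for $m<n$, the points $u_m$ and $u_n$ correspond to $x$ and $x'$ respectively under $R_{X_m}$.
It follows that $d_Z(u_m,u_n)\ge1$ for all $m<n$, which contradicts the compactness of $Z$.
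\end{proof}

In the next proof, we encode the vertices of a graph by perturbations of one finite metric space.
This follows the way in which finite metric spaces are embedded into $\cM$ in \cite{IIT}.

\begin{proof}[Proof of Proposition~\ref{prop;ratio}]
A tour of a network of length $\ell$ which connects a copy of $\cA$ gives a path through $\cA$ of length at most $2\ell$.
Hence $\smt(\cA)\le2\mf(\cA)$, and the subratio is at least $1/2$.

Fix $n\ge3$.
Since free groups are residually finite, the complete graph on $\{1,\dots,n\}$ has a finite connected regular covering
$c:H\to\{1,\dots,n\}$ with no cycle of length at most $2n$.
Let $\delta$ be the graph distance on the vertex set $H$, and put $L:=n+\diam H$.

Add a point $o$ to $H$.
Give the pair $\{o,u\}$ the \emph{label} $c(u)$, and give a pair $\{u,u'\}$ of distinct vertices the label $n+\delta(u,u')$.
For $h\in H$, define a metric $d^h$ on $H\cup\{o\}$ by
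\[
d^h(o,u):=C+Lc(u)+\delta(h,u),\qquad d^h(u,u'):=C+L(n+\delta(u,u')).
\]
Here the constant $C\ge n$ is so large that all nonzero distances lie in $[C,2C]$.
The deck transformations show that the isometry class of $(H\cup\{o\},d^h)$ depends only on $i=c(h)$.
We denote it by $W_i$.
If $h$ and $h'$ are adjacent, then $\|d^h-d^{h'}\|\le1$. Hence $\GH(W_i,W_j)\le1/2$ for all $i,j$.

We show that any network $g$ with $g(b_i)=W_i$ for some vertices $b_1,\dots,b_n$ has length at least $(n-1)/2$.
Suppose that $\ell(g)<(n-1)/2$, and apply Lemma~\ref{lem;lift} with optimal correspondences.
We obtain surjections $\pi_i:\Omega\to H\cup\{o\}$ and vertices $k_i\in c^{-1}(i)$ such that
$d_{b_i}=\pi_i^*d^{k_i}$ and $\|d_{b_i}-d_{b_1}\|\le2\ell(g)<n$.
By the choice of $C$ and $L$, we have $\pi_i=\alpha_i\circ\pi_1$ for a bijection $\alpha_i$ of $H\cup\{o\}$ which preserves the labels.
It fixes $o$, the only point belonging to all pairs with label at most $n$, and hence it preserves $c$ and $\delta$.
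Putting $h_i:=\alpha_i^{-1}(k_i)$, we obtain $c(h_i)=i$ and $d_{b_i}=\pi_1^*d^{h_i}$.
Therefore
\[
\delta(h_i,h_j)\le\|d_{b_i}-d_{b_j}\|.
\]

Order $b_1,\dots,b_n$ cyclically along a tour of the tree, and sum this inequality over consecutive pairs.
We obtain a closed walk in $H$ through the $n$ distinct vertices $h_i$, of length at most $4\ell(g)<2(n-1)$.
Since $H$ has no cycle of length at most $2n$, the edges of this walk form a tree.
This tree has at least $n-1$ edges, each traversed at least twice, which is a contradiction.

Any pair $W_i,W_j$ is an edge of a tree with v	ertices $W_1,\dots,W_n$.
The two bounds above thus force $\GH(W_i,W_j)=1/2$ for $i\ne j$.
For $\cA:=\{W_1,\dots,W_n\}$, we have $\smt(\cA)=(n-1)/2$,
while a star with $n$ edges of length $1/4$ gives $\mf(\cA)\le n/4$.
The ratio is at most $n/(2n-2)$, which tends to $1/2$.
\end{proof}

\section{Proof of Proposition~\ref{prop;conc}}\label{sec;conc}

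An \emph{mm-space} $X$ is a complete separable metric space with a Borel probability measure $\mu_X$.
Let $\cL$ be the Lebesgue measure on $I:=[0,1]$.

\begin{defn}[\cite{G}, e.g.~{\cite[Chapter~5]{S}}]
A \emph{parameter} of $X$ is a Borel map $\varphi:I\to X$ with $\varphi_*\cL=\mu_X$.
The \emph{Ky Fan distance} between Borel functions $f$ and $h$ on $I$ is the infimum of $s\ge0$ with $\cL(|f-h|>s)\le s$.
The \emph{observable distance} $\conc(X,Y)$ is the infimum, over the parameters $\varphi$ of $X$ and $\psi$ of $Y$,
of the Hausdorff distance with respect to the Ky Fan distance between
\[
\{f\circ\varphi:f\text{ is $1$-Lipschitz on }X\}\quad\text{and}\quad\{h\circ\psi:h\text{ is $1$-Lipschitz on }Y\}.
\]
\end{defn}

\begin{proof}[Proof of Proposition~\ref{prop;conc}]
Identify the underlying sets of $X$ and $Y$ with $\{x_1,x_2,x_3\}$, and use the same parameter for both.
Any $1$-Lipschitz function on $Y$ is $1$-Lipschitz on $X$.
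If a $1$-Lipschitz function on $X$ takes the values $a\le b\le c$, then $b-a\le1$ or $c-b\le1$.
Replacing $c$ or $a$, respectively, by $b$ gives a $1$-Lipschitz function on $Y$.
Hence $\conc(X,Y)\le1/3$.

Suppose that a curve from $X$ to $Y$ has length less than $2/5$.
Then there exist an mm-space $Z$ and a number $s<1/5$ with $\conc(X,Z)<s$ and $\conc(Y,Z)<s$.

\begin{clm}\label{cl;sep}
If closed sets $A,B\subset Z$ both have measure greater than $s$, then $d_Z(A,B)\le1+2s$.
\end{clm}

\begin{proof}
Put $f:=d_Z(\cdot,A)$.
There are parameters $\varphi$ of $Z$ and $\psi$ of $Y$ and a $1$-Lipschitz function $h$ on $Y$ such that
$|f\circ\varphi-h\circ\psi|\le s$ outside a set of measure at most $s$.
Choose $\alpha\in\varphi^{-1}(A)$ and $\beta\in\varphi^{-1}(B)$ outside this set.
Since $\diam Y=1$, we have $d_Z(A,B)\le f(\varphi(\beta))-f(\varphi(\alpha))\le1+2s$.
\end{proof}

Now take parameters $\varphi$ of $Z$ and $\psi$ of $X$ for which the Hausdorff distance in the definition is less than $s$.
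Put $I_i:=\psi^{-1}(x_i)$.
Call two Borel subsets of $I$ \emph{far} if their images under $\varphi$ are at distance at least $2-2s$.
Since $2-2s>1+2s$, Claim~\ref{cl;sep}, applied to the closures of the images, shows that one of any two far sets has measure at most $s$.

The function $2\cdot1_{\{x_i\}}$ is $1$-Lipschitz on $X$.
Hence there are a $1$-Lipschitz function $h_i$ on $Z$ and a Borel set $E_i\subset I$ with $\cL(E_i)\le s$ such that
$|h_i\circ\varphi-2\cdot1_{I_i}|\le s$ outside $E_i$.
Thus $I_i\setminus E_i$ and $I\setminus(I_i\cup E_i)$ are far.
The latter set has measure at least $2/3-s>s$, so $\cL(I_i\setminus E_i)\le s$.
It follows that
\[
\cL(E_i\cap I_i)\ge\frac13-s\qquad\text{and}\qquad\cL(E_i\setminus I_i)\le2s-\frac13.
\]
The sets $J:=I_1\setminus(E_2\cup E_3)$ and $J':=(I_2\setminus E_2)\cup(I_3\setminus E_3)$ are far, as $h_2$ and $h_3$ show.
However, since $s<1/5$,
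\[
\cL(J)\ge\frac13-2\Big(2s-\frac13\Big)=1-4s>s\qquad\text{and}\qquad\cL(J')\ge\frac23-2s>s.
\]
This contradiction proves the proposition.
\end{proof}

\end{document}
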